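\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\BB{\mathbb{B}}
\renewcommand\P{{\mathcal P}}
\newcommand\N{{\mathcal N}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\dist{\operatorname{dist}}
\newcommand\inte{\operatorname{int}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\vt{\vartheta}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Lattice degrees of freedom]{Exponential instability of lattice degrees of freedom for polynomial differential forms on a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{65N30, 41A05, 41A63, 32U35}

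\begin{abstract}
Explicit nodes for high order simplicial finite elements are usually obtained by deforming a lattice. We prove that in dimension $n\ge2$ no analytic deformation avoids exponential instability. The result is local, and it holds for both families of finite element exterior calculus and for every form degree. If a unisolvent system of degrees of freedom contains a patch, $L$ cells wide, on which the functionals depend analytically on a lattice index, then its Lebesgue constant is at least $e^{cL}$, up to a power of the polynomial degree. For point values this order is attained. Low-order refined preconditioners built on such nodes therefore have exponentially large condition numbers. We also determine how much oversampling removes the instability of lattice nodes. The threshold is the reciprocal of the lattice packing density of the ball, which is $\sqrt{12}/\pi$ for triangles and $\sqrt{18}/\pi$ for tetrahedra.
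\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper starts from the bubble transform of Falk and Winther \cite{FW1,FW2,FW3}. In the form given in \cite{FW3}, the transform splits a finite element differential form into pieces supported on macroelements, and the polynomial degree does not enter the bounds. The last section of that paper compares this splitting with the traditional one, which comes from degrees of freedom. Degrees of freedom cut the space all the way down to one-dimensional pieces, and they are what a computation works with. Our purpose is to decide whether this finer splitting can remain stable at high degree when the degrees of freedom are point values, or integrals over small cells, laid out on a deformed lattice.

The motivation comes from preconditioning of the $hp$-method. On a cube, point values and cell integrals on the Gauss--Lobatto grid make the high order de Rham complex spectrally equivalent to the lowest order complex on that grid \cite{PKD}. Much work has gone into finding a substitute on the simplex. The usual approach is to move the points of the principal lattice according to a formula \cite{BP,Warburton,Isaac,BMW}. Such nodes perform well at moderate degrees, but computations show that they deteriorate later, cf.\ \cite{BKSV}. One might suspect that the right formula has not been found, since Fekete points show that polynomial growth is possible. We will prove that no analytic formula of this kind can succeed.

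To describe the results we need some notation. Let $T\subset\R^n$ be an $n$-simplex, $n\ge2$, and let $0\le k\le n$. We write $X_r$ for any space of $k$-forms with
\[
\P_{r-1}\Lambda^k(T)\subset X_r\subset\P_r\Lambda^k(T).
\]
This includes the spaces $\P_r\Lambda^k(T)$ and $\P_r^-\Lambda^k(T)$ of \cite{AFW}. The maximum norm on $T$ is denoted $\|\cdot\|$. For a finite family $\Psi$ of linear functionals we put
\begin{equation}\label{def-K}
K(\Psi)=\sup\{\,\|u\| : u\in X_r,\ |\psi(u)|\le1\text{ for all }\psi\in\Psi\,\}\in(0,\infty].
\end{equation}
If $\Psi$ consists of the values at a unisolvent set of nodes, then $K(\Psi)$ is the Lebesgue constant.

Our first result, Theorem~\ref{thm:main}, concerns families with $\dim X_r$ members. Suppose that somewhere in the interior of $T$, on a patch which is $L$ cells wide, the functionals are given by an analytic function of a lattice index. Then
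\begin{equation}\label{main-bound}
K(\Psi)\ge c\,r^{-C}e^{cL},
\end{equation}
however the functionals away from the patch are chosen. For a deformed principal lattice, $L$ is proportional to $r$, and the growth is exponential. This remains true if the deformation gives the nodes exactly the limiting density of Fekete points. Read in the other direction, \eqref{main-bound} says that a system with a polynomially bounded Lebesgue constant has no such patch wider than $C\log r$ cells.

Our second result, Theorem~\ref{thm:packing}, gives the price of keeping the lattice. Let $\delta_n$ be the largest density of a lattice packing of balls in $\R^n$. Stable sampling on deformed lattices is possible with any ratio of nodes to $\dim\P_r(T)$ above $1/\delta_n$, while every ratio below $1/\delta_n$ leads to exponential growth.

Both results have the same cause. Near an interior point, polynomials of degree $r$ behave like functions whose Fourier transform is supported in an ellipsoid, and the lattice translates of an ellipsoid cannot cover space evenly. The corresponding principle for band-limited functions is classical. Here it is carried over to polynomial forms and to patterns which vary from cell to cell, with exponentially small errors.

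The paper is organized as follows. Section~\ref{sec:prelims} contains the definitions, and ends with the statements of the two theorems and an outline of the argument. Section~\ref{sec:scalar} treats point values of scalar functions, where the unstable polynomial is almost explicit, and proves Theorem~\ref{thm:packing}. The two local estimates for polynomials that we rely on are proved in Section~\ref{sec:local}, and Theorem~\ref{thm:main} is derived from them in Section~\ref{sec:forms}. In Section~\ref{sec:lattices} we apply it to nodal bases, preconditioners, and integrals over small simplices. The final section gives more detail on earlier work and states what remains open.

\section{Preliminaries}\label{sec:prelims}

\subsection{Assumptions and notation}

The simplex $T$ is fixed, and $\lambda_0,\dots,\lambda_n$ are its barycentric coordinates, extended affinely to $\C^n$. Forms have complex coefficients. We regard a $k$-form as a function with values in $\Alt^k$, a Euclidean space of dimension $\kappa=\binom nk$. All functionals are given by measures on $T$, and their norms are dual to $\|\cdot\|$. A set of nodes is identified with the family of its point values. The open ball of radius $L$ about the origin is denoted $B_L$ in $\R^n$ and $\BB_L$ in $\C^n$. The volume of a set $D$ is $|D|$, and the support function of a convex set is $q_D(v)=\sup_{\xi\in D}\xi\cdot v$.

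\subsection{The extremal function}

We will use Baran's formula for the extremal function of a simplex \cite{Baran}, see also \cite[Chapter 5]{Klimek}. The function
\[
V(z)=\operatorname{arccosh}\Big(\sum_{i=0}^n|\lambda_i(z)|\Big)
\]
is plurisubharmonic on $\C^n$, and
\begin{equation}\label{BW}
|p(z)|\le\|p\|\,e^{rV(z)},\qquad p\in\P_r,\quad z\in\C^n.
\end{equation}
The formula shows that $V(z)\le\log(1+|z|)+C$ and $V(z)\le C\dist(z,T)^{1/2}$. For $x\in\inte T$ we define a Euclidean norm and its dual ellipsoid by
\[
|v|_x^2=\sum_{i=0}^n\frac{d\lambda_i(v)^2}{\lambda_i(x)},\qquad
E_x=\{\xi\in\R^n:\xi\cdot v\le|v|_x\text{ for all }v\in\R^n\}.
\]
Since $|a+ib|=a+b^2/(2a)+O(b^4)$ for $a>0$, and $\operatorname{arccosh}(1+s)=\sqrt{2s}\,(1+O(s))$, we have
\begin{equation}\label{V-local}
V(x+z)=|\Im z|_x\,(1+O(|z|)),\qquad z\to0,
\end{equation}
uniformly for $x$ in compact subsets of $\inte T$.

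The map $x\mapsto(\sqrt{\lambda_0},\dots,\sqrt{\lambda_n})$ takes $T$ onto an orthant of the unit sphere $S^n$, and $|\cdot|_x$ corresponds to twice the spherical length. Let $d_T$ be twice the spherical distance. On a great circle, an element of $\P_r$ becomes a trigonometric polynomial of degree at most $2r$. Bernstein's inequality therefore gives
\begin{equation}\label{bernstein}
|p(x)-p(x')|\le r\,d_T(x,x')\,\|p\|,\qquad p\in\P_r.
\end{equation}
The volume of $T$ in this metric is $|S^n|/2$, and $|B_1|\,|S^n|=2(2\pi)^n/n!$. Hence
\begin{equation}\label{weyl}
\frac1{(2\pi)^n}\int_T|E_x|\,dx=\frac1{n!}=\lim_{r\to\infty}\frac{\dim\P_r}{r^n}.
\end{equation}

\subsection{Analytic patches}\label{sec:patch}

Let $m\ge1$ be an integer, $M\ge1$, and $1\le L\le r$. The location of a patch is described by a holomorphic map $\Phi:\BB_L\to\C^n$ which is real on $B_L$. We write $x_0=\Phi(0)$ and require that $\lambda_i(x_0)\ge1/M$ for all $i$, and that
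\begin{equation}\label{Phi}
|D\Phi|\le\frac Mr\quad\text{on }\BB_L,\qquad
|\Phi(y)-\Phi(y')|\ge\frac{|y-y'|}{Mr}\quad\text{for }y,y'\in B_L.
\end{equation}
To each $\nu\in\Z^n\cap B_L$ we attach $m$ functionals
\begin{equation}\label{patch}
\varphi_{a,\nu}(u)=\int\big\langle u\big(\Phi(\nu)+r^{-1}R_a(\nu,s)\big),Z_a(\nu,s)\big\rangle\,d\sigma_a(s),\qquad 1\le a\le m.
\end{equation}
Here $\sigma_a$ is a probability measure. The offsets $R_a(y,s)\in\C^n$ and the $k$-vectors $Z_a(y,s)\in(\Alt^k)^*$ are measurable in $s$, holomorphic in $y\in\BB_L$, and bounded by $M$. The offsets are real for real $y$, and the evaluation points in \eqref{patch} lie in $T$.

We say that $\Psi$ \emph{contains an analytic patch of size $L$}, with parameters $m$ and $M$, if
\begin{itemize}
\item[i)] every member of $\Psi$ has norm at most $M$;
\item[ii)] the $\varphi_{a,\nu}$ form a subfamily of $\Psi$;
\item[iii)] no other member has support meeting the ball $x_0+B_{L/(Mr)}$.
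\end{itemize}
By i), we always have $K(\Psi)\ge1/M$.

Point values at the nodes $\Phi(\nu)$ correspond to $k=0$, $m=1$, $R_1=0$, and $Z_1=1$. We call this a \emph{nodal patch}. As a second example, fix $v_0,\dots,v_k\in\Z^n$, and consider the flat simplex with vertices $\Phi(\nu+v_j)$. The integral over this simplex, multiplied by $k!\,r^k$, has the form \eqref{patch} after $L$ is reduced by a constant. Indeed, we let $s$ be uniformly distributed on the standard $k$-simplex and take
\begin{equation}\label{flat}
R=r\Big(\sum_{j=0}^ks_j\Phi(y+v_j)-\Phi(y)\Big),\qquad
Z=r^k\bigwedge_{j=1}^k\big(\Phi(y+v_j)-\Phi(y+v_0)\big).
\end{equation}
Curved cells, local moments, and patterns with several nodes per cell are described in the same way.

\subsection{The main results and an outline of the argument}\label{sec:outline}

\begin{thm}\label{thm:main}
Let $n\ge2$ and $0\le k\le n$. Assume that $\Psi$ has at most $\dim X_r$ members and contains an analytic patch of size $L$. Then
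\[
K(\Psi)\ge c\,r^{-3n-1}e^{cL},
\]
where $c>0$ depends only on $T$, $m$, and $M$.
\end{thm}

Proposition~\ref{prop:sharp} shows that the exponential dependence on $L$ cannot be improved.

For the second theorem we take $X_r=\P_r(T)$. A sequence of finite sets $\N_r\subset T$ is called a \emph{piecewise lattice} if there are finitely many disjoint open sets $U_i\subset\inte T$, covering $T$ up to a null set, and real analytic diffeomorphisms $F_i:W_i\to U_i$, $W_i\subset\R^n$, such that
\[
\N_r\cap U_i=F_i(W_i\cap r^{-1}\Z^n)\qquad\text{for all $i$ and $r$}.
\]
The nodes outside the sets $U_i$ are arbitrary.

\begin{thm}\label{thm:packing}
Let $n\ge2$.
\begin{itemize}
\item[i)] If $\N_r$ is a piecewise lattice and $\liminf\#\N_r/\dim\P_r<1/\delta_n$, then there is $c>0$ such that $K(\N_r)\ge e^{cr}$ for all large $r$.
\item[ii)] For each $\rho>1/\delta_n$ there is a piecewise lattice with $\limsup\#\N_r/\dim\P_r<\rho$ and $\limsup K(\N_r)<\infty$.
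\end{itemize}
\end{thm}

Since $\delta_2=\pi/\sqrt{12}$ and $\delta_3=\pi/\sqrt{18}$ \cite{CS}, the required excess of nodes is about $10.3$ percent on a triangle and $35.0$ percent on a tetrahedron.

The proofs take place in the coordinates $y$ of a patch. Put
\[
E=r\,D\Phi(0)^{\mathsf T}E_{x_0},\qquad\text{so that}\quad q_E(v)=r\,|D\Phi(0)v|_{x_0}.
\]
By \eqref{Phi}, $B_{1/C}\subset E\subset B_C$ with $C=C(T,M)$. We will show that a polynomial is free to carry any frequency inside $E$, and carries almost nothing outside $E$. Frequencies which differ by an element of $2\pi\Z^n$ compete for the same $m$ functionals in each cell. If some class of frequencies has more than $m/\kappa$ members in $E$, we obtain a polynomial form which the functionals almost fail to see. If no class does, then the patch has more functionals than the polynomials have local parameters, and the functionals are almost dependent.

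We now fix the scale on which this is done. Let $0<\vt\le1/10$ be a parameter, and set $\ell=\lfloor\varepsilon L\rfloor$, where $\varepsilon>0$ is small. From here on, $\varepsilon$ and the constants $c,C$ may depend on $T,m,M$, and $\vt$. We assume that $L$ exceeds a constant of the same kind, since for bounded $L$ our lower bounds follow from $K(\Psi)\ge1/M$. Let $Q_j$ be the closed cube centered at the origin with side $(1+j\vt)\ell$, let $Q$ be the one with side $2\ell$, and put
\[
S=\{y\in\C^n:\Re y\in Q,\ |\Im y|\le\vt\ell\},\qquad
\tau=r^{2n+1}e^{-\vt^2\ell/16}.
\]
Holomorphic on $S$ will mean holomorphic in a neighborhood of $S$.

By the Schwarz lemma, $|D\Phi(y)-D\Phi(0)|\le2M|y|/(rL)$. Thus $D\Phi(0)^{-1}D\Phi$ is within $1/2$ of the identity on $\BB_{L/(4M^2)}$. On this ball $\Phi$ is injective, the derivative of its inverse is bounded by $2Mr$, and $\Phi(y)$ is real only for real $y$. We take $\varepsilon$ so small that $S$ lies in the concentric ball of half the radius, and that
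\begin{equation}\label{inside}
\Phi(Q)\subset T\cap(x_0+B_{L/(Mr)}).
\end{equation}
The contraction principle then gives functions $Y_a(y,s)$, holomorphic in $y\in S$ and real for real $y$, with
\begin{equation}\label{def-Y}
\Phi(y)+r^{-1}R_a(y,s)=\Phi(y+Y_a(y,s)),\qquad |Y_a|\le2M^2.
\end{equation}
Integrating $D\Phi$ from $\Re y$ to $y$, we find $\Im\Phi(y)=D\Phi(0)\Im y+O(|y|\,|\Im y|/(rL))$. By \eqref{V-local} and $L\le r$, we may therefore also assume that
\begin{equation}\label{V-patch}
|rV(\Phi(y))-q_E(\Im y)|\le\vt|\Im y|,\qquad y\in S.
\end{equation}

Finally, we need the entire functions
\[
\chi_j(y)=(2\pi\ell)^{-n/2}\int_{Q_j}\exp\Big(-\frac1{2\ell}\sum_{i=1}^n(y_i-x_i)^2\Big)\,dx.
\]
They satisfy $0<\chi_j\le1$ on $\R^n$ and $|\chi_j(y)|\le e^{|\Im y|^2/(2\ell)}\chi_j(\Re y)$ on $\C^n$. The Gaussian tail bound gives
\begin{equation}\label{chi}
\chi_j\ge\tfrac12\ \text{ on }Q_{j-1},\qquad
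\chi_j\le e^{-\vt^2\ell/8}\ \text{ on }\R^n\setminus\inte Q_{j+1}.
\end{equation}

\section{The case of scalar-valued functions}\label{sec:scalar}

In this section $X_r=\P_r(T)$, and all functionals are point values. The following lemma expresses that the frequencies inside $E$ are available to polynomials. We use it now and prove it in Section~\ref{sec:local}.

\begin{lem}\label{lem:approx}
Let $h$ be holomorphic on $S$, with $|h(y)|\le\exp(q_E(\Im y)-2\vt|\Im y|)$. Then there is $p\in\P_{r-1}$ such that
\[
|p\circ\Phi-\chi_1h|\le C\tau\ \text{ on }Q,\qquad |p|\le C\tau\ \text{ on }T\setminus\Phi(Q_3).
\]
\end{lem}

Consider a set of nodes $\N$, of any cardinality, which contains a nodal patch. Assume that the interiors of $E$ and $E+\gamma$ meet for some nonzero $\gamma\in2\pi\Z^n$. Since $E$ is convex and symmetric, this means that $\gamma/2\in\inte E$. Choose $\vt$ with $\gamma/2+B_{2\vt}\subset E$. The function
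\[
h(y)=\sin(\gamma\cdot y/2)
\]
vanishes on $\Z^n$ and satisfies the assumption of Lemma~\ref{lem:approx}. By \eqref{inside}, the only nodes in $\Phi(Q_3)$ are images of integer points. The polynomial $p$ is therefore bounded by $C\tau$ at every node, while $\|p\|\ge1/2-C\tau$ by \eqref{chi}. Since also $K(\N)\ge1$, we obtain
\begin{equation}\label{scalar-bound}
K(\N)\ge c/\tau.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
i) We have $\liminf r^{-n}\#\N_r\ge\sum_i|W_i|$. By \eqref{weyl}, the assumption gives
\[
\sum_i\int_{U_i}|\det DF_i^{-1}(x)|\,dx<\frac1{\delta_n(2\pi)^n}\int_T|E_x|\,dx.
\]
Hence there are $i$ and $t\in W_i$ such that the ellipsoid $E^*=DF_i(t)^{\mathsf T}E_{F_i(t)}$ has volume greater than $\delta_n(2\pi)^n$. Its translates by $2\pi\Z^n$ cannot form a packing, so $\gamma/2\in\inte E^*$ for some nonzero $\gamma\in2\pi\Z^n$. Choose $t_r\in r^{-1}\Z^n$ with $t_r\to t$. For large $r$, the maps $\Phi(y)=F_i(t_r+y/r)$ define nodal patches, with $M$ fixed and $L$ a fixed multiple of $r$. Their ellipsoids converge to $E^*$. Thus \eqref{scalar-bound} holds with $\vt$ independent of $r$, and i) follows.

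ii) We use nearly optimal lattices on most of $T$, and much finer ones on the rest. Fix $\eta>0$. Choose finitely many disjoint closed cubes $G_i\subset\inte T$, with centers $g_i$, so small that
\[
(1+\eta)^{-1}E_{g_i}\subset E_x\subset(1+\eta/2)E_{g_i},\qquad x\in G_i.
\]
The remainder $U_0=\inte T\setminus\bigcup_iG_i$ can be given arbitrarily small volume. Choose matrices $A_i$ such that the translates of $(1+\eta)A_i^{\mathsf T}E_{g_i}$ by $2\pi\Z^n$ form a packing of density $\delta_n$. We take all points of $r^{-1}A_i\Z^n$ in $\inte G_i$ as nodes. By \eqref{weyl}, their total number is at most $((1+\eta)^{2n}/\delta_n+o(1))\dim\P_r$.

Next, let $\Sigma$ be the standard simplex in $\R^{n+1}$, and define $F_0:\Sigma\to T$ by $\lambda_i(F_0(t))=t_i^2/|t|^2$. This map is an analytic diffeomorphism between the interiors, and it is Lipschitz into $(T,d_T)$. In $U_0$ we take the nodes $F_0(\alpha/(Jr))$, where $\alpha$ is a multi-index with $|\alpha|=Jr$. For large $r$, every point of $\bar U_0$ is within $d_T$-distance $1/(2r)$ of such a node, if $J$ is a large integer. The choice of $J$ depends only on $n$, since at small scales the complement of $F_0^{-1}(G_i)$ contains almost a half-ball at each of its points. We can therefore choose the cubes so that these nodes number at most $\eta\dim\P_r$ for large $r$.

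Finally, let $G_i'\subset\inte G_i$ be a concentric closed cube. In the collar $\inte G_i\setminus G_i'$ we refine the lattice $r^{-1}A_i\Z^n$ by an integer factor, so that for large $r$ every point of the closed collar is within distance $1/(2r)$ of a node. The factor does not depend on the width of the collar. With thin collars, this adds at most $\eta\dim\P_r$ nodes. The result is a piecewise lattice, which has the required cardinality if $\eta$ is small.

Suppose that $\limsup K(\N_r)=\infty$. Along a subsequence there are then $p_r\in\P_r$ and $x_r\in T$ with $|p_r(x_r)|=\|p_r\|=1$ and $\max_{\N_r}|p_r|\to0$. By \eqref{bernstein}, $x_r$ lies in one of the cubes $G_i'$ for large $r$, and we may assume $x_r\to x\in G_i'$. Let $x_r'$ be a point of $r^{-1}A_i\Z^n$ nearest to $x_r$. By \eqref{BW} and \eqref{V-local}, a subsequence of the functions $p_r(x_r'+A_iy/r)$ converges locally uniformly to an entire function $h$, with
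\[
|h(y)|\le e^{q_D(\Im y)},\qquad D=A_i^{\mathsf T}E_x.
\]
This function vanishes on $\Z^n$, and has modulus one at some real point. By the Paley--Wiener--Schwartz theorem, its Fourier transform is supported in $D$. The translates of $D$ by $2\pi\Z^n$ are at a positive distance from each other. Let $f$ be a nonzero Schwartz function whose Fourier transform is supported in a sufficiently small ball. By Poisson summation the translates of $\widehat{fh}$ add up to zero, and they have disjoint supports. Hence $fh=0$. Since $f$ is entire, $h=0$, which is a contradiction.
\end{proof}

We end the section by showing that a patch of size $L$ need not cost more than $e^{CL}$.

\begin{prop}\label{prop:sharp}
There are constants $c,C,M$, depending only on $T$, such that for $1\le L\le cr$ there is a set $\N$ of $\dim\P_r$ nodes which contains a nodal patch of size $L$ and satisfies $K(\N)\le Cr^{2n}e^{CL}$.
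\end{prop}

\begin{proof}
After a translation and a dilation, we may assume that $0\in\inte T$ and $T\subset[-1,1]^n$. Let $s$ be the largest odd integer with $n(s-1)\le r$, and put $\Phi(y)=(\sin(\pi y_j/s))_{j=1}^n$. The nodes $\Phi(\nu)$, $\nu\in\Z^n\cap B_L$, belong to the tensor grid of zeros of the Chebyshev polynomial of degree $s$. The Lagrange polynomials $l_\nu$ of that grid lie in $\P_r$, and they are bounded by $2^{n/2}$ on the cube by Fej\'er's inequality.

Let $T'=T\setminus B_{L/r}$, and let $\P'$ be the subspace of $\P_r$ which vanishes at the nodes just chosen. We add $\dim\P'$ nodes in $T'$ which maximize the modulus of the Vandermonde determinant of $\P'$. By Cramer's rule, the corresponding Lagrange basis of $\P'$ is bounded by one on $T'$. Assume that $|p|\le1$ at all the nodes. Then $p-\sum_\nu p(\Phi(\nu))l_\nu$ belongs to $\P'$ and is bounded by $CL^n$ at the added nodes. Hence $|p|\le Cr^{2n}$ on $T'$.

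If $x\in B_{L/r}$ and $v$ is a unit vector, then $x\pm tv\in T'$ for $a\le t\le b$, where $a=2L/r$ and $b>0$ depends only on $T$. The mean of $p(x+tv)$ and $p(x-tv)$ is a polynomial of degree at most $r/2$ in $t^2$. Chebyshev's inequality for the interval $[a^2,b^2]$ gives
\[
|p(x)|\le\Big(\frac{b+a}{b-a}\Big)^{r/2}\max_{T'}|p|\le e^{CL}\max_{T'}|p|.\qedhere
\]
\end{proof}

\section{The local structure of the polynomial spaces}\label{sec:local}

\subsection{Frequencies inside the ellipsoid}

We will use H\"ormander's theorem in the following form \cite[Theorem 4.4.2]{Hormander}. If $\phi$ is plurisubharmonic on $\C^n$ and $g$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial v=g$ has a solution with
\begin{equation}\label{hormander}
\int_{\C^n}|v|^2e^{-\phi}(1+|z|^2)^{-2}\le\int_{\C^n}|g|^2e^{-\phi},
\end{equation}
provided that the right hand side is finite.

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
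On $S$ we have $|\Im y|^2/(2\ell)\le\vt|\Im y|/2$. Together with \eqref{V-patch}, this gives
\begin{equation}\label{packet}
|\chi_1h(y)|\le\chi_1(\Re y)\exp\big(rV(\Phi(y))-\vt|\Im y|/2\big),\qquad y\in S.
\end{equation}
Let $0\le\zeta\le1$ be a smooth cutoff function with $|\nabla\zeta|\le C$, supported where $\Re y\in\inte Q_3$ and $|\Im y|<\vt\ell$, and equal to one where $\Re y\in Q_2$ and $|\Im y|\le\vt\ell/2$. Put $w=(\zeta\chi_1h)\circ\Phi^{-1}$, extended by zero to $\C^n$. At a point where $\nabla\zeta\ne0$, either $\Re y\notin Q_2$ or $|\Im y|\ge\vt\ell/2$. Thus \eqref{chi} and \eqref{packet} imply
\[
|\bar\partial w|\le Cr\,e^{rV-\vt^2\ell/8}.
\]
The support of $w$ has bounded volume. By \eqref{hormander} with $\phi=2rV$, there is $v$ such that $\bar\partial v=\bar\partial w$ and
\[
\int_{\C^n}|v|^2e^{-2rV}(1+|z|^2)^{-2}\le Cr^2e^{-\vt^2\ell/4}.
\]
The function $p=w-v$ is entire, and $\int|p|^2(1+|z|^2)^{-r-2}<\infty$. Monomials are orthogonal on spheres, and a monomial of degree $j$ has a finite integral only if $j<r+2-n$. Since $n\ge2$, it follows that $p\in\P_{r-1}$.

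Let $x\in T$ and $\rho=r^{-2}$. On the ball $x+\BB_\rho$ we have $rV\le C$. The Bochner--Martinelli formula, applied to $v$ times a cutoff function for this ball, gives
\[
|v(x)|\le C\rho^{-n}\|v\|_{L^2(x+\BB_\rho)}+C\rho\sup_{x+\BB_\rho}|\bar\partial v|\le C\tau.
\]
Hence $|p-w|\le C\tau$ on $T$. It remains to note that $w=0$ on $T\setminus\Phi(Q_3)$, and that $|w\circ\Phi-\chi_1h|\le e^{-\vt^2\ell/8}$ on $Q$ by \eqref{chi}.
\end{proof}

\subsection{Counting local parameters}

The next lemma is a version of Landau's dimension count \cite{Landau} for functions which are only defined on $S$. We will apply it both to polynomials and to their degrees of freedom, the latter viewed as functions of the index.

\begin{lem}\label{lem:count}
Let $D\subset B_C$ be a symmetric convex set. There is a family of at most
\[
\Big(\frac{(1+7\vt)\ell}{2\pi}\Big)^n\,|D+B_{2\vt}|
\]
linear conditions with the following property. If $h$ is holomorphic on $S$, satisfies these conditions, and obeys $|h(y)|\le e^{q_D(\Im y)}$ on $S$, then $|h|\le C\tau$ on $Q_4$.
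\end{lem}

\begin{proof}
Let $0\le\zeta\le1$ be a smooth function on $\R^n$, supported in $\inte Q_7$ and equal to one on $Q_6$, whose derivatives of order $j$ are $O(\ell^{-j})$. We expand $\zeta\chi_5h$ in a Fourier series on $Q_7$. The frequencies $\xi$ form a cubic lattice of spacing $2\pi/((1+7\vt)\ell)$, and we denote the coefficients by $b_\xi$. The conditions are that $b_\xi=0$ for all $\xi\in D+B_\vt$. For large $\ell$, the lattice cells centered at these frequencies lie in $D+B_{2\vt}$, which bounds their number as stated.

If $\xi\notin D+B_\vt$, there is a unit vector $v$ with $\xi\cdot v\ge q_D(v)+\vt$. Put $G(y)=\chi_5(y)h(y)e^{-i\xi\cdot y}$ and
\[
I(t)=\frac1{|Q_7|}\int\zeta(x)\,G(x-itv)\,dx,\qquad 0\le t\le\vt\ell.
\]
Then $I(0)=b_\xi$, and
\[
|G(x-itv)|\le\chi_5(x)\,e^{t^2/(2\ell)-\vt t}\le\chi_5(x)\,e^{-\vt t/2}.
\]
In particular, $|I(\vt\ell)|\le e^{-\vt^2\ell/2}$. Since $G$ is holomorphic, integration by parts gives
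\[
I'(t)=\frac i{|Q_7|}\int(v\cdot\nabla\zeta)(x)\,G(x-itv)\,dx.
\]
The integrand vanishes on $Q_6$, so $|I'(t)|\le C\ell^{-1}e^{-\vt^2\ell/8}$ by \eqref{chi}. We conclude that $|b_\xi|\le Ce^{-\vt^2\ell/8}$.

By Cauchy's estimates, the derivatives of $\zeta\chi_5h$ up to order $2n+2$ are bounded by $C$. Hence also $|b_\xi|\le C(1+|\xi|)^{-2n-2}$. Taking the geometric mean of the two bounds and summing over $\xi$, we obtain $|\zeta\chi_5h|\le C\ell^ne^{-\vt^2\ell/16}\le C\tau$. On $Q_4$ we have $\zeta\chi_5\ge1/2$, and the lemma follows.
\end{proof}

\section{The case of $k$-forms}\label{sec:forms}

We first isolate the geometric fact behind Theorem~\ref{thm:main}. It fails for $n=1$, since an interval tiles the line.

\begin{lem}\label{lem:alternative}
There is $\theta\in(0,1)$, depending only on $T$, $m$, and $M$, such that the ellipsoid $E$ of any patch has at least one of the following properties.
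\begin{itemize}
\item[(I)] There are $\xi_0\in\R^n$ and $\Gamma\subset2\pi\Z^n$ such that $\kappa\,\#\Gamma\ge m+1$ and
\[
\xi_0+\gamma+[-\theta,\theta]^n+B_\theta\subset E,\qquad\gamma\in\Gamma.
\]
\item[(II)] $\kappa|E|\le(1-\theta)\,m\,(2\pi)^n$.
\end{itemize}
\end{lem}

\begin{proof}
The centered ellipsoids with $B_{1/C}\subset E\subset\bar B_C$ form a compact set. If one of the properties holds for $E$ and $\theta$, then it holds for all nearby ellipsoids and $\theta/2$. It is therefore enough to find some $\theta$ for each fixed $E$.

Let $N(\xi)$ be the number of $\gamma\in2\pi\Z^n$ with $\xi+\gamma\in\inte E$. This function is periodic, with mean value $|E|/(2\pi)^n$. If (I) fails for every $\theta$, then $\kappa N\le m$ everywhere. If (II) also fails for every $\theta$, then the mean of $\kappa N$ is at least $m$. Thus $N$ is constant almost everywhere.

On the other hand, for $\gamma\ne0$ the set $\partial E\cap\partial(E-\gamma)$ lies in a hyperplane, as one sees by subtracting the two quadratic equations. It is empty for all but finitely many $\gamma$. Since $n\ge2$, finitely many hyperplanes do not cover $\partial E$. Hence some point of $\partial E$ lies on the boundary of no other translate. Near this point $N$ is a constant plus the characteristic function of $\inte E$, which is a contradiction.
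\end{proof}

\begin{prop}\label{prop:I}
If $\Psi$ contains an analytic patch with property (I), then $K(\Psi)\ge c\,\ell^{-n}/\tau$ for a suitable $\vt=\vt(T,m,M)$.
\end{prop}

\begin{proof}
Since the functionals vary with $\nu$, we cannot write down a form which they annihilate, as we did in Section~\ref{sec:scalar}. We find one by comparing dimensions. Choose $\vt\le\min(\theta/2,1/10)$ such that
\begin{equation}\label{choice-I}
m\,(1+7\vt)^n(\theta+3\vt)^n<(m+1)\,\theta^n.
\end{equation}
Let $H=(2\pi/\ell)\Z^n\cap[-\theta,\theta]^n$. For coefficients $b_{\gamma,\eta}\in\Alt^k$, consider
\[
h(y)=\sum_{\gamma\in\Gamma}e^{i(\xi_0+\gamma)\cdot y}h_\gamma(y),\qquad
h_\gamma(y)=\sum_{\eta\in H}b_{\gamma,\eta}\,e^{i\eta\cdot y}.
\]
The space of coefficients has dimension at least $(m+1)(\theta\ell/\pi-1)^n$. With $Y_a=Y_a(y,s)$ from \eqref{def-Y}, define
\[
g_a(y)=\sum_{\gamma\in\Gamma}\int e^{i(\xi_0+\gamma)\cdot Y_a}\big\langle(\chi_1h_\gamma)(y+Y_a),Z_a(y,s)\big\rangle\,d\sigma_a(s).
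\]
These functions are holomorphic on $S$ and linear in the coefficients. If $\nu\in\Z^n\cap Q$, then $e^{i\gamma\cdot\nu}=1$, and so
\begin{equation}\label{data}
\int\big\langle(\chi_1h)(\nu+Y_a),Z_a(\nu,s)\big\rangle\,d\sigma_a(s)=e^{i\xi_0\cdot\nu}g_a(\nu).
\end{equation}

The point of this definition is that $g_a$ carries only the low frequencies $\eta$. Indeed, $Y_a$ is bounded, so that $|\chi_1(y+Y_a)|\le Ce^{\vt|\Im y|}$ on $S$. It follows that
\[
|g_a(y)|\le C\,e^{q_D(\Im y)}\sum_{\gamma,\eta}|b_{\gamma,\eta}|,\qquad y\in S,\quad D=[-\theta,\theta]^n+B_\vt.
\]
We impose the conditions of Lemma~\ref{lem:count} on each of the $m$ functions $g_a$. Their total number is at most $m((1+7\vt)(\theta+3\vt)\ell/\pi)^n$. By \eqref{choice-I}, for large $\ell$ this is less than the dimension of the space of coefficients. Hence there is a choice with $\sum|b_{\gamma,\eta}|=1$ for which
\begin{equation}\label{g-small}
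|g_a|\le C\tau\ \text{ on }Q_4,\qquad1\le a\le m.
\end{equation}

Every frequency $\xi$ of $h$ satisfies $\xi+B_{2\vt}\subset E$. Therefore Lemma~\ref{lem:approx} applies to each component of $h$. It gives $u\in\P_{r-1}\Lambda^k\subset X_r$ such that $|u\circ\Phi-\chi_1h|\le C\tau$ on $Q$, and $|u|\le C\tau$ on $T\setminus\Phi(Q_3)$. Here $u\circ\Phi$ is the composition of the coefficients with $\Phi$.

We now check all the members of $\Psi$. If $\nu\in Q_4$, then $\nu+Y_a\in Q$, and \eqref{data} and \eqref{g-small} give $|\varphi_{a,\nu}(u)|\le C\tau$. If $\nu\notin Q_4$, then by \eqref{Phi} the distance from $\Phi(\nu)$ to $\Phi(Q_3)$ is at least $\vt\ell/(2Mr)>M/r$. So the support of $\varphi_{a,\nu}$ avoids $\Phi(Q_3)$. By \eqref{inside}, the same is true for the members outside the patch. Thus $|\psi(u)|\le C\tau$ for all $\psi\in\Psi$.

Finally, $\ell$ is an integer and $\theta<\pi$, so the points $\gamma+\eta$ are distinct elements of $(2\pi/\ell)\Z^n$. The $b_{\gamma,\eta}$ are therefore Fourier coefficients of $e^{-i\xi_0\cdot y}h$ on $Q_0$. There are at most $C\ell^n$ of them, whence $\max_{Q_0}|h|\ge c\ell^{-n}$. By \eqref{chi}, $\|u\|\ge c\ell^{-n}-C\tau$. This gives $K(\Psi)\ge c\ell^{-n}/\tau-C$, and the last term can be dropped since $K(\Psi)\ge1/M$.
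\end{proof}

\begin{prop}\label{prop:II}
If $\Psi$ has at most $\dim X_r$ members and contains an analytic patch with property (II), then $K(\Psi)\ge c/\tau$ for a suitable $\vt=\vt(T,m,M)$.
\end{prop}

\begin{proof}
Since $B_{1/C}\subset E$, we have $|E+B_{3\vt}|\le(1+3C\vt)^n|E|$. By (II), we can choose $\vt$ such that
\begin{equation}\label{choice-II}
\kappa\,(1+7\vt)^n|E+B_{3\vt}|<m\,(2\pi)^n.
\end{equation}
There are at least $m\ell^n$ functionals $\varphi_{a,\nu}$ with $\nu\in Q_0$. Let $X'$ be the subspace of $X_r$ annihilated by all the other members of $\Psi$. By the assumption on the number of members, $\dim X'\ge m\ell^n$.

Put $D=E+B_\vt$. By \eqref{BW} and \eqref{V-patch}, each component of $u\circ\Phi$ is bounded on $S$ by $\|u\|e^{q_D(\Im y)}$. We impose the conditions of Lemma~\ref{lem:count} on these $\kappa$ components. By \eqref{choice-II}, there are fewer than $m\ell^n$ conditions, so some $u\in X'$ with $\|u\|=1$ satisfies all of them. Then $|u|\le C\tau$ on $\Phi(Q_4)$. By \eqref{def-Y}, this set contains the support of $\varphi_{a,\nu}$ for each $\nu\in Q_0$. Hence $|\psi(u)|\le C\tau$ for all $\psi\in\Psi$.
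\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:alternative}, one of the two propositions applies. Since $\ell=\lfloor\varepsilon L\rfloor\le r$, either one gives $K(\Psi)\ge c\,r^{-3n-1}e^{\vt^2\ell/16}$, which is the desired bound.
\end{proof}

\section{Deformed principal lattices}\label{sec:lattices}

Consider nodes $x_\alpha\in T$, indexed for each $r$ by the multi-indices $\alpha=(\alpha_0,\dots,\alpha_n)$ with $|\alpha|=r$. Let $t^*$ be an interior point of the standard simplex $\Sigma$. We say that the family is \emph{analytic near $t^*$} if the following conditions hold.
\begin{itemize}
\item[i)] There are holomorphic maps $F_r$, defined on a fixed complex neighborhood $U$ of $t^*$ in the plane $\sum t_i=1$ and real at real points, such that $x_\alpha=F_r(\alpha/r)$ when $\alpha/r\in U$ and $r$ is large.
\item[ii)] The maps $F_r$ converge uniformly to a map $F$, with $F(t^*)\in\inte T$ and $DF(t^*)$ invertible.
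\item[iii)] A sequence of nodes $x_\alpha$ with $r\to\infty$ can converge to $F(t^*)$ only if $\alpha/r\to t^*$.
\end{itemize}

Such nodes also define degrees of freedom for $\P_r^-\Lambda^k(T)$, by means of the small simplices of Rapetti and Bossavit \cite{RB}. Let $e_0,\dots,e_n$ be the unit multi-indices. For $0\le i_0<\dots<i_k\le n$ and $|\beta|=r-1$, with $\beta_i=0$ for $i<i_0$, take the flat simplex with vertices $x_{\beta+e_{i_0}},\dots,x_{\beta+e_{i_k}}$. These indices label the standard basis of $\P_r^-\Lambda^k(T)$ \cite[Section 4]{AFW}, so the number of simplices equals the dimension of that space. Let $\Psi_r^k$ be the family of integrals over these simplices, each divided by the volume of its simplex. A degenerate simplex contributes the zero functional.

\begin{cor}\label{cor:lattice}
Let $n\ge2$, and assume that the nodes $x_\alpha$ are analytic near some $t^*$. There is $c>0$ such that the following holds for all large $r$.
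\begin{itemize}
\item[i)] If the nodes are unisolvent for $\P_r$, then their Lebesgue constant and the condition number of the nodal mass matrix are at least $e^{cr}$.
\item[ii)] Assume in addition that the nodes are the vertices of a triangulation of $T$ whose simplices have all altitudes at least $h$. Then the stiffness matrix of $\P_r$, preconditioned by the piecewise linear stiffness matrix of this triangulation, has condition number at least $h^2e^{cr}$ modulo constants.
\item[iii)] If the largest diameter of the small simplices tends to zero, then $K(\Psi_r^k)\ge e^{cr}$ for the space $\P_r^-\Lambda^k(T)$, $1\le k\le n$.
\end{itemize}
\end{cor}

\begin{proof}
Choose $\alpha^r$ with $\alpha^r/r\to t^*$, and put
\begin{equation}\label{lattice-chart}
\Phi(y)=F_r\Big(r^{-1}\big(\alpha^r+\textstyle\sum_{j=1}^ny_j(e_j-e_0)\big)\Big).
\end{equation}
For large $r$, the maps $F_r$ are uniformly bi-Lipschitz on a fixed neighborhood of $t^*$. By condition iii), nodes with $\alpha/r$ outside this neighborhood stay at a fixed distance from $F(t^*)$. Thus $\Phi$ defines a nodal patch, with $M$ fixed and $L$ a fixed multiple of $r$. By Theorem~\ref{thm:main}, the Lebesgue constant $K$ grows exponentially.

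Let $p\in\P_r$ have $\|p\|=1$ and nodal values bounded by $1/K$. We use the standard inverse inequality $\|f\|\le Cr^n\|f\|_{L^2(T)}$ for $f\in\P_r$. Comparing the Rayleigh quotients of $p$ and of a constant, we see that the mass matrix has condition number at least $cr^{-2n}K^2$. This proves i).

Let $I$ denote piecewise linear interpolation. For $K\ge2$, the oscillation of $p$ is at least $1/2$, so $\|\nabla p\|_{L^2}\ge cr^{-n}$. On the other hand, $\|\nabla Ip\|_{L^2}\le C/(hK)$. For a linear function the two energies are equal. The condition number in ii) is therefore at least $cr^{-2n}h^2K^2$.

For iii), consider a simplex which meets a small fixed ball about $F(t^*)$. For large $r$ all its vertices are close to $F(t^*)$, so $\beta/r$ is close to $t^*$. In particular $\beta_0>0$, which forces $i_0=0$. Conversely, every choice with $i_0=0$ is admitted. Near $t^*$ there are thus $m=\kappa$ simplices for each $\beta$, with volumes comparable to $r^{-k}$. By \eqref{flat}, the corresponding functionals form an analytic patch of size comparable to $r$, after multiplication by factors which are bounded above and below. Theorem~\ref{thm:main} completes the proof.
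\end{proof}

We give two examples. The first shows that the hypothesis holds for nodes in common use. Let
\[
\lambda_i(x_\alpha)=v_{\alpha_i}+\frac1{n+1}\Big(1-\sum_{j=0}^nv_{\alpha_j}\Big).
\]
With $v_j=w(j/r)$ and $w(t)=\sin^2(\pi t/2)$, these are the Waldron points \cite{BMW}. We take $t^*$ to be the barycenter. In barycentric coordinates, $DF(t^*)$ is $w'(1/(n+1))$ times the identity. Condition iii) follows from $\lambda_i-\lambda_j=v_{\alpha_i}-v_{\alpha_j}$ and the strict monotonicity of $w$.

For $n=2$, with $v_j$ the Gauss--Lobatto points of $[0,1]$, the same formula gives the grid of Blyth and Pozrikidis \cite{BP}. The sine series of the ultraspherical polynomials \cite[Section 4.9]{Szego} and Euler's integral show that the Legendre polynomial $P_r$ satisfies
\[
\sin^2\omega\;P_r'(\cos\omega)=c_r\Im\big(e^{ir\omega}J_r(\omega)\big),\qquad
J_r(\omega)=\int_0^1(1-se^{2i\omega})^{1/2}\,d\mu_r(s),
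\]
for $0<\omega<\pi$. Here $c_r\neq0$, and $\mu_r$ is the probability measure proportional to $s^{r-1}(1-s)^{1/2}\,ds$. Since $|\arg J_r|<\pi/4$, the $r-1$ zeros $\omega_j$ are determined by $r\omega_j+\arg J_r(\omega_j)=\pi j$, and $v_j=\sin^2(\omega_j/2)$. In particular, $v_j=w(j/r)+O(1/r)$ uniformly in $j$. On a fixed complex neighborhood of $\pi/3$, the values $J_r(\pm\omega)$ remain in a compact subset of the right half-plane. There
\[
\arg J_r(\omega)=\big(\log J_r(\omega)-\log J_r(-\omega)\big)/(2i)
\]
has a uniformly bounded holomorphic extension. Inverting $\omega+r^{-1}\arg J_r(\omega)$, we obtain $v_j=w_r(j/r)$ for $j/r$ near $1/3$, with $w_r$ holomorphic and $w_r\to w$. So this grid is also analytic near the barycenter.

The second example has the limiting distribution of Fekete points, namely the equilibrium measure $c\,(\lambda_0\cdots\lambda_n)^{-1/2}dx$. In collapsed coordinates on $[0,1]^n$, both this measure and the uniform measure are products of beta distributions. The increasing rearrangement in each coordinate defines a homeomorphism $F:\Sigma\to T$ which carries the uniform measure to the equilibrium measure. It is an analytic diffeomorphism of the interiors. The nodes $F(\alpha/r)$ therefore have the ideal limiting density, and Corollary~\ref{cor:lattice} still applies to them.

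Since Theorem~\ref{thm:main} allows small patches, it also gives information about deformations which are not analytic.

\begin{cor}\label{cor:smooth}
Let $n\ge2$, and let $F:\Sigma\to T$ be continuous and injective. Assume that $F$ is of class $C^s$ near an interior point $t^*$, for an integer $s\ge2$, and that $DF(t^*)$ is invertible. Then the nodes $\N_r=\{F(\alpha/r):|\alpha|=r\}$ satisfy
\[
K(\N_r)\ge c\,r^{s-1}(\log r)^{-s}
\]
for large $r$. In particular, the growth is faster than any power if $F$ is $C^\infty$ near $t^*$.
\end{cor}

\begin{proof}
Let $\Phi$ be the Taylor polynomial of degree $s-1$, at $y=0$, of the map \eqref{lattice-chart} with $F_r=F$. Put $L=A\log r$, and let $\N_r'$ be obtained by moving each node with index $\nu\in B_L$ to $\Phi(\nu)$. For large $r$, the matrices $rD\Phi$ are close to a fixed invertible matrix on $\BB_L$. Hence $\N_r'$ contains a nodal patch of size $L$, with $M$ independent of $A$. By Theorem~\ref{thm:main}, we can fix $A$ such that $K(\N_r')\ge r^s$ for large $r$. The nodes have moved by $O((L/r)^s)$, within a compact subset of $\inte T$. So \eqref{bernstein} gives
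\[
K(\N_r)^{-1}\le K(\N_r')^{-1}+Cr(L/r)^s\le Cr^{1-s}(\log r)^s.\qedhere
\]
\end{proof}

\section{Final remarks}\label{sec:final}

Two earlier obstructions to stable interpolation are close to ours. The first follows from the equidistribution theorem of Berman, Boucksom, and Witt Nystr\"om \cite{BBW}. Nodes with subexponential Lebesgue constants must have the equilibrium measure as their limit. For a particular family with a different limit, this already rules out subexponential growth, and our first example should be read with that in mind. It leaves open the possibility of correcting the density by a better deformation. Corollaries~\ref{cor:lattice} and \ref{cor:smooth} show that an analytic correction still gives exponential growth, and that a smooth one cannot give polynomial growth.

The second obstruction is recent. Wan \cite{Wan} and Ortega-Cerd\`a \cite{OC} proved that a ball has no Riesz basis of exponentials. Huang \cite{Huang} identifies local limits of polynomial spaces as Paley--Wiener spaces and uses these theorems to exclude uniformly stable interpolation. The rescaling argument in part ii) of Theorem~\ref{thm:packing} is of the same type. Those results need no structure of the nodes, and their conclusion is the failure of a uniform bound. We assume a lattice structure, and obtain an exponential rate of the correct order, for all form degrees and for general local functionals.

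The geometric ideas come from sampling theory. The relation between lattice sampling and sphere packing is due to Petersen and Middleton \cite{PM}, and the role of multiple tiling for periodic sampling sets is studied in \cite{GL,Kolountzakis}. Correcting a cutoff by a weighted solution of the $\bar\partial$ equation, as in Lemma~\ref{lem:approx}, is a standard device in several complex variables. The dimension comparison in Proposition~\ref{prop:I} is what allows us to dispense with exact periodicity. This is needed already for flat cells on a deformed lattice.

The results agree with what has been observed for low-order refined preconditioners on triangles. Chalmers and Warburton \cite{CW} add nodes to the low order space in order to control the condition number, and Pazner \cite{Pazner} enlarges the high order space by rational functions. Corollary~\ref{cor:lattice} shows that on an analytically deformed lattice some enlargement is necessary. Theorem~\ref{thm:packing} gives the least number of nodes for stability in the maximum norm. We do not claim that this number also suffices for spectral equivalence of the stiffness matrices. The bubble transform is not affected by the obstruction, since it is built from averages over whole macroelements.

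We have not solved the problem of finding the best nodes. Fekete points have Lebesgue constant at most $\dim\P_r$, and nothing above improves this upper bound or determines the optimal growth for unrestricted nodes. Nor have we tried to make the exponential rates explicit, so the theorems say little about the moderate degrees at which deformed lattices work well. What they do show is that Fekete points, and all other nodes with polynomial growth, contain no analytic patch wider than $C\log r$ cells, with $C$ depending on the parameters of the patch.

\end{document}
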